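\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\ho}{\mathbin{\hat{\otimes}}}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Connectedness in $p$-adic analytic geometry]
{Poineau's connectedness theorem\\ by truncation of Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

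\begin{abstract}
A theorem of J.~Poineau says that the geometric connected components of the
domains $\{|f|\ge\eps\}$ of an affinoid space change at only finitely many
values of $\eps$, and that the nonzero ones lie in the divisible group
generated by the values of the spectral norm. We give an elementary proof. The
second assertion, previously obtained from the reduced fibre theorem or from
the connectedness of formal fibres, is deduced from Weierstrass division and a
comparison of exponents in a Laurent series.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The question treated here comes from J.~Poineau's construction of privileged
neighbourhoods in $p$-adic geometry \cite{P08}. That construction requires an
irreducible affinoid space to stay irreducible when a thin tube around a Zariski
closed subset is removed. Throughout, $k$ is a complete ultrametric field,
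possibly trivially valued, and analytic spaces are those of V.~Berkovich.

\begin{thmintro}[Poineau]\label{irr}
Let $f_1,\dots,f_n$ be analytic functions, not all nilpotent, on an irreducible
$k$-affinoid space $X$. For every $\be=(\eps_1,\dots,\eps_n)\in\R_+^n$ close
enough to $0$, the analytic domain
\[V_{\be}=\bigcup_{j=1}^n\{x\in X : |f_j(x)|\ge\eps_j\}\]
is irreducible.
\end{thmintro}

(If all the $f_j$ are nilpotent, $V_{\be}$ is either empty or equal to $X$.)

Behind this statement lies the main theorem of \cite{P08}, which concerns one
function $f$ and all values of the parameter. For $\eps\ge0$, put
\[X_\eps=\{x\in X : |f(x)|\ge\eps\}.\]
We use the same notation for any space over $X$. Let $R_X$ be the $\Q$-subspace
of $\R_+^*$ spanned by the nonzero values of the spectral norm $|\cdot|_{\sup}$
on the algebra of $X$. It equals $\sqrt{|k^*|}$ when $X$ is strictly affinoid
and nonempty.

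\begin{thmintro}[Poineau]\label{main}
Let $f$ be an analytic function on a $k$-affinoid space $X$. There are elements
$a_0<\dots<a_p$ of $R_X\cup\{0\}$ with the following property. If
$\eps'\le\eps$ belong to the same one of the intervals
\[[0,a_0],\quad (a_0,a_1],\quad\dots,\quad(a_{p-1},a_p],\quad(a_p,+\infty),\]
then the inclusion $X_\eps\subset X_{\eps'}$ induces Galois-equivariant
bijections on geometric connected components and on geometric irreducible
components.
\end{thmintro}

The theorem makes two assertions: there are finitely many breaks
(\emph{finiteness}), and they lie in $R_X\cup\{0\}$ (\emph{rationality}).
A.~Abbes and T.~Saito had obtained a version for the number of components, with
$\eps$ bounded away from $0$ (\cite{AS}, 5.1). Both their proof and that of
\cite{P08} rest on the reduced fibre theorem \cite{BLR}, and the latter also
uses Epp's elimination of wild ramification \cite{Epp}. When the data are
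algebraic, E.~Hrushovski and F.~Loeser prove a stronger, homotopical finiteness
statement by model theory (\cite{HL}, chapter~14).

The closest work to ours, and the simplest earlier proof we know, is Poineau's
second proof \cite{P14}, which also covers the sets $\{|f|\le r|g|\}$. There,
finiteness follows quickly from the fact that the Shilov boundary meets every
component of $X_\eps$. We keep that argument. Rationality takes up the other
three sections of \cite{P14}. It is derived from S.~Bosch's theorem on the
connectedness of formal fibres \cite{Bosch}, first extended to tubes in
M.~Temkin's graded reductions \cite{T04}, and from the Conrad--Temkin criterion
for a germ to be strict \cite{CT}. Our contribution is a proof of rationality
that needs none of these results. The only facts we quote are the foundational
ones listed at the start of section~\ref{finite} and, for Theorem~\ref{irr}
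alone, the Riemann extension theorem.

There are four steps. Section~\ref{finite} proves finiteness. Section~\ref{series}
contains the main lemma: if $r\notin\sqrt{|k^*|}$, a Laurent series that
converges for $r<|T|\le b$, and is integral over the functions on
$r\le|T|\le b$, also converges for $|T|=r$. The proof evaluates its minimal
polynomial at one of its truncations. In section~\ref{cross}, Weierstrass
division makes $\{r\le|f|\le b\}$ finite over the product of a polydisc and an
annulus. The lemma, applied to the coordinates of an idempotent, then shows that
nothing happens at the level $r$. Section~\ref{end} removes the hypotheses on
$k$ and $X$ made along the way.

\section{Finiteness of the jumps}\label{finite}

In this section $k$ is arbitrary, $X=\Ms(\As)$ is a $k$-affinoid space and
$f\in\As$. An \emph{indicator} on a topological space is a continuous map to
$\{0,1\}$. Here are the facts that we take for granted.

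\begin{enumerate}[(A)]
\item The space $X$ is compact and has finitely many connected components. Its
indicators correspond bijectively to the idempotents of $\As$. The algebra of an
affinoid domain of $X$ is flat over $\As$ (\cite{B90}, 7.4.2 and 2.2.4).

\item There is a smallest closed subset $\Gamma$ of $X$ on which $|g|$ attains
its maximum for every $g\in\As$. This set, the Shilov boundary, is finite
(\cite{B90}, 2.4.5).

\item An affinoid domain of a normal affinoid space has a normal algebra. The
normalization $X'\to X$ is finite and surjective. The preimage in $X'$ of an
analytic domain $V$ is the normalization of $V$, and its connected components
correspond bijectively, by taking images, to the irreducible components of $V$
(\cite{B93}, 2.2.1; \cite{D}, \S5).

\item If $k$ is algebraically closed and $X$ is connected, then $X\ho_kL$ is
connected for every complete extension $L$ of $k$ (\cite{D}, 7.14).

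\item Suppose that $k$ is nontrivially valued. The Tate algebra
$k\{x_1,\dots,x_d\}$ is a normal domain. If $d\ge1$, an isometric automorphism
makes any given nonzero element \emph{distinguished}, that is, of the form
$\sum g_ix_d^i$ with $g_i\in k\{x_1,\dots,x_{d-1}\}$, where for some $\ell$ the
coefficient $g_\ell$ is a unit, $|g_i|\le|g_\ell|$ for all $i$, and
$|g_i|<|g_\ell|$ for $i>\ell$. A nonzero $k$-algebra is strictly affinoid if and
only if it is a finite extension of a Tate algebra, and its spectral norm then
takes values in $\sqrt{|k^*|}\cup\{0\}$ (\cite{BGR}, 5.2.4, 5.2.6, 6.1.1, 6.1.2
and 6.2.1).
\end{enumerate}

The next lemma, and its use to prove finiteness, are due to Poineau
(\cite{P14}, \S1). He derives it from \cite{B90}, 2.5.20, an analogue of
H.~Rossi's local maximum principle \cite{Rossi}. We give a direct estimate
instead.

\begin{lem}\label{shilov}
For $\eps>0$, every connected component of $X_\eps$ contains a point $\gamma$ of
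$\Gamma$. Any such point satisfies $|f(\gamma)|\in R_X$.
\end{lem}

\begin{proof}
Let $C$ be a component. The algebra of $X_\eps$ is $\As\{\eps S\}/(fS-1)$, so
the idempotent of $C$ can be written $e=\sum_{n\ge0}u_nf^{-n}$, with $u_n\in\As$
and $\delta_n=\|u_n\|\eps^{-n}\to0$. Put
\[g_N=\sum_{n=0}^Nu_nf^{N-n}\in\As.\]
For $x\in X$ we have
\begin{align*}
|(g_N-f^Ne)(x)|&\le\eps^N\max_{n>N}\delta_n
  &&\text{if }|f(x)|\ge\eps,\\
|g_N(x)|&\le\eps^N\max_{n\le N}\delta_n\bigl(|f(x)|/\eps\bigr)^{N-n}
  &&\text{if }|f(x)|<\eps.
\end{align*}
For fixed $x$, the right-hand side is $o(\eps^N)$ in both cases. So for large
$N$ we have $|g_N(x)|\ge\eps^N$ if $x\in C$, and $|g_N(x)|<\eps^N$ if
$x\notin C$. Since $|g_N|$ attains its maximum on the finite set $\Gamma$, this
set meets $C$.

Let $\gamma\in\Gamma\cap C$. By minimality of $\Gamma$, there is $g\in\As$ such
that $|g(\gamma)|$ is nonzero and strictly larger than $|g|$ at the other points
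of $\Gamma$. For large $N$ we get $|f(\gamma)|=|g^Nf|_{\sup}/|g|_{\sup}^N\in R_X$.
\end{proof}

\begin{defi}
A real number $r>0$ is a \textbf{jump} of $(X,f)$ if there are $s>r$ arbitrarily
close to $r$ for which $\pi_0(X_s)\to\pi_0(X_r)$ is not bijective.
\end{defi}

\begin{prop}\label{jumps}
There are finitely many jumps. If $0<\eps'\le\eps$ and $[\eps',\eps)$ contains
no jump, then $\pi_0(X_\eps)\to\pi_0(X_{\eps'})$ is bijective.
\end{prop}

\begin{proof}
For $\eps>0$, put $\nu(\eps)=2\,\#(\Gamma\cap X_\eps)-\#\pi_0(X_\eps)$. By
Lemma~\ref{shilov}, this integer lies between $0$ and $2\,\#\Gamma$. Let
$0<\eps'\le\eps$, let $\iota$ be the map $\pi_0(X_\eps)\to\pi_0(X_{\eps'})$, and
let $n$ be the number of points of $\Gamma$ in $X_{\eps'}\setminus X_\eps$. By
the lemma again, at most $n$ components lie outside the image of $\iota$, so
\[\nu(\eps')-\nu(\eps)\ \ge\ n+\bigl(\#\pi_0(X_\eps)-\#\operatorname{im}\iota\bigr).\]
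Thus $\nu$ is nonincreasing, and $\iota$ is bijective whenever
$\nu(\eps')=\nu(\eps)$.

The function $\nu$ is also left continuous. Indeed, the components of $X_\eps$
have pairwise disjoint open neighbourhoods in $X$. By compactness, these cover
$X_{\eps'}$ when $\eps'$ is close to $\eps$, and then $\iota$ is injective. For
$\eps'$ close to $\eps$ we also have $n=0$, so $\iota$ is bijective and
$\nu(\eps')=\nu(\eps)$.

Hence $\R_+^*$ is a finite union of intervals
$(0,c_1],(c_1,c_2],\dots,(c_q,+\infty)$ within each of which all the maps
$\iota$ are bijective. Every jump is one of the $c_i$. If $c_i$ is not a jump,
the two intervals adjacent to it can be merged.
\end{proof}

\section{Algebraic Laurent series}\label{series}

In this section and the next, $k$ is algebraically closed and nontrivially
valued, so that $|k^*|$ is divisible and dense in $\R_+^*$. We fix a real number
$r>0$ with
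\[r\notin|k^*|.\]

Let $b\in|k^*|$ with $b>r$, and let $d\ge1$. The Gauss norm on
$B=k\{x_1,\dots,x_{d-1}\}$ is multiplicative and takes its values in $|k|$. For
$s\in[r,b]$, put
\[\Bs_s=\Bigl\{h=\sum_{n\in\Z}h_nT^n :
 h_n\in B,\ \lim_{|n|\to\infty}|h_n|\max(s^n,b^n)=0\Bigr\}.\]
This is the algebra of the product of a unit polydisc and the annulus
$s\le|T|\le b$. It carries the multiplicative norms $|h|_t=\max_n|h_n|t^n$ for
$t\in[s,b]$, and the Banach norm $\max(|h|_s,|h|_b)$. It is a normal domain, by
(C) and (E). Let $F_s$ be its field of fractions. The rings $\Bs_s$ increase
with $s$, and we regard all the $F_s$ as subfields of $F_b$.

The following lemma is akin to the absence of defect at points of type~3, for
which see \cite{Kuh} and \cite{T10}, \S6. Evaluating a polynomial along
approximations of a root is a familiar device in that subject \cite{Kap}. No
result of those papers is needed here.

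\begin{lem}\label{key}
An element $\varphi$ of $\bigcap_{r<s\le b}F_s$ that is algebraic over $F_r$
belongs to $F_r$.
\end{lem}

\begin{proof}
After multiplying $\varphi$ by a nonzero element of $\Bs_r$, we may assume it
integral over $\Bs_r$. By normality it lies in $\Bs_s$ for every $s\in(r,b]$.
Write $\varphi=\sum c_nT^n$. It suffices to show that
\[\delta=\limsup_{n\to-\infty}|c_n|r^n\]
is zero, for then $\varphi\in\Bs_r$.

\smallskip
\emph{Dominant terms.} We claim that for every nonzero $h\in\Bs_r[\varphi]$
there is $m\in\Z$ such that
\begin{equation}\label{dom}
|h|_t=|h_m|t^m\quad\text{for all $t>r$ close to $r$.}
\end{equation}
Suppose first that $h\in\Bs_r$. The nonzero numbers $|h_n|r^n$ are pairwise
distinct, because $r\notin|k^*|$, and $|h_n|t^n$ tends to $0$ uniformly on
$[r,b]$. So the largest term at $r$ remains the largest near $r$. In general, an
integral equation of least degree for $h$ provides $h'\in\Bs_r[\varphi]$ with
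$hh'\in\Bs_r\setminus\{0\}$. Both $\log|h|_t$ and $\log|h'|_t$ are convex
functions of $\log t$, and their sum is affine for $t$ in some interval
$(r,r')$. Hence both are affine there. A term of $h$ that attains $|h|_t$ at one
point of $(r,r')$ then attains it throughout, which proves \eqref{dom}.

Letting $t$ tend to $r$, we see that the maximum $|h|_r=\max_n|h_n|r^n$ is
attained and equals $\lim_{t\to r}|h|_t$. Thus $|\cdot|_r$ is multiplicative on
$\Bs_r[\varphi]$ and defines an absolute value on $F_r(\varphi)$. Let
$\widehat F$ be the closure of $F_r$ in the completion of $F_r(\varphi)$, and
let $K$ be the field of fractions of $B$. The ring $K[T,T^{-1}]$ is dense in
$\widehat F$. Indeed, its closure contains $\Bs_r$, and a nonzero $h\in\Bs_r$
has the form $h_mT^m(1-v)$ with $|v|_r<1$, so it is inverted by a geometric
series.

\smallskip
\emph{Truncation.} Let $Q$ be the minimal polynomial of $\varphi$ over
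$\widehat F$, and $q$ its degree. Since $\widehat F$ is complete, conjugate
elements have the same absolute value, so
\begin{equation}\label{norm}
|Q(u)|_r=|u-\varphi|_r^{\,q}\quad\text{for all }u\in\widehat F.
\end{equation}
Suppose that $\delta>0$. By density, there is a monic polynomial $Q_0$ of degree
$q$, with coefficients in $K[T,T^{-1}]$, such that
\begin{equation}\label{approx}
|Q(u)-Q_0(u)|_r<\delta^q\quad\text{whenever }|u|_r\le|\varphi|_r.
\end{equation}
Choose $N\ge0$ such that the coefficients of $Q_0$ involve only powers $T^n$
with $n\ge-N$, and take
\[u=\sum_{n\ge-N}c_nT^n\in\Bs_r.\]
Then $|u|_r\le|\varphi|_r$, and $|u-\varphi|_r=|c_m|r^m\ge\delta$ for some
$m<-N$. By \eqref{norm} and \eqref{approx},
\[|Q_0(u)|_r=|c_m|^q\,r^{qm}.\]
On the other hand, as $Q_0$ is monic of degree $q$, the series
$Q_0(u)\in K\otimes_B\Bs_r$ involves only powers $T^j$ with $j\ge-qN$. Its
absolute value therefore lies in $|k^*|\,r^j$ for some $j\ge-qN>qm$. This gives
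$r^{j-qm}\in|k^*|$, hence $r\in|k^*|$, a contradiction.
\end{proof}

\begin{rem}
The hypothesis on $r$ is essential. In residue characteristic different from
$2$, the series $(1+T^{-1})^{1/2}$ converges for $|T|>1$ but not for $|T|=1$.
\end{rem}

\section{Crossing an irrational level}\label{cross}

We keep $k$ and $r$ as in the previous section. Let $X=\Ms(\As)$ be a strictly
$k$-affinoid space and let $f\in\As$. We first present $X$, just above the level
$|f|=r$, as a finite cover.

\begin{lem}\label{cover}
Suppose that $\As$ is a domain of dimension $d\ge1$. There is $b\in|k^*|$, with
$b>r$, having the following property. For $s\in[r,b]$, the algebra $\As_s$ of
the domain $\{s\le|f|\le b\}$ is a finite torsion-free $\Bs_s$-algebra, and
restriction induces an isomorphism
$\As_r\otimes_{\Bs_r}\Bs_s\simeq\As_s$.
\end{lem}

\begin{proof}
By (E), $\As$ is a finite extension of $k\{x_1,\dots,x_d\}=B\{x_d\}$. As this
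ring is normal, it contains the coefficients of the minimal polynomial
$P=\sum p_iT^i$ of $f$, and
\[\Cs=B\{x_d\}[T]/(P)\]
is identified with a subring of $\As$ by $T\mapsto f$.

Since $r\notin|k^*|$, a single index $j$ maximizes $|p_j|r^j$. Choose $b$ so
close to $r$ that $|p_i|t^i<|p_j|t^j$ for all $i\ne j$ and all $t\in[r,b]$. By
(E), we may assume that $p_j=\sum g_ix_d^i$ is distinguished, with $\ell$ as in
that statement. For every $s\in[r,b]$, we then have in $\Bs_s\{x_d\}$
\[g_\ell^{-1}T^{-j}P=w+h,\qquad
 w=g_\ell^{-1}\sum_{i\le\ell}g_ix_d^i,\qquad\|h\|<1.\]
The polynomial $w$ is monic, with coefficients of norm at most $1$. By Euclidean
division, the map
\[\Bs_s\{x_d\}\oplus\bigoplus_{0\le i<\ell}\Bs_s\,x_d^i\longrightarrow\Bs_s\{x_d\},
 \qquad(u,v)\longmapsto uw+v,\]
is an isometric isomorphism. Replacing $w$ by $w+h$ changes it by an operator of
norm less than $1$, so it stays bijective. Thus $\Cs_s=\Bs_s\{x_d\}/(P)$ is free
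over $\Bs_s$, with basis $(x_d^i)_{0\le i<\ell}$. In particular,
$\Cs_s=\Cs_r\otimes_{\Bs_r}\Bs_s$.

Now $\Cs_s$ is the algebra of the domain $\{s\le|T|\le b\}$ of $\Ms(\Cs)$, and
$\As$ is finite over $\Cs$. So $\As_s=\As\otimes_\Cs\Cs_s$, which gives the
finiteness and the isomorphism. Finally, the finite torsion-free $\Cs$-module
$\As$ embeds in some $\Cs^n$. By the flatness in (A), $\As_s$ embeds in the free
$\Bs_s$-module $\Cs_s^n$.
\end{proof}

\begin{thm}\label{extend}
Every indicator $e$ on $\{x\in X:|f(x)|>r\}$ extends uniquely to an indicator on
$X_r$.
\end{thm}

\begin{proof}
Since $r\notin R_X$, Lemma~\ref{shilov} shows that every component of $X_r$
contains a point where $|f|>r$. This proves uniqueness.

For existence, suppose first that $X$ is normal. Treating its components one at
a time, we may assume that $\As$ is a domain. If $\As=k$, then $|f|\ne r$ and
there is nothing to prove. Otherwise apply Lemma~\ref{cover}, and consider the
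finite $F_r$-algebra $E=\As_r\otimes_{\Bs_r}F_r$. For $s\in[r,b]$, the lemma
gives inclusions
\[\As_s\subset E\otimes_{F_r}F_s\subset E\otimes_{F_r}F_b,\]
compatible with restriction. The idempotents defined by $e$ in the rings $\As_s$,
for $s>r$, are therefore one and the same element $\tilde e$ of
$E\otimes_{F_r}F_b$. Its coordinates in an $F_r$-basis of $E$ belong to
$\bigcap_{r<s\le b}F_s$.

These coordinates are algebraic over $F_r$. Indeed, let $\Omega$ be an algebraic
closure of $F_b$, and $\overline F$ the algebraic closure of $F_r$ in $\Omega$.
The algebra $E\otimes_{F_r}\overline F$ is a product of finite local
$\overline F$-algebras with residue field $\overline F$. These stay local after
extension of scalars to $\Omega$, so every idempotent of $E\otimes_{F_r}\Omega$
lies in $E\otimes_{F_r}\overline F$.

By Lemma~\ref{key}, we get $\tilde e\in E$. The ring $\As_r$ is normal by (C),
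and $E$ is a localization of it at non-zero-divisors. Since
$\tilde e^2=\tilde e$, it follows that $\tilde e\in\As_r$. We obtain an
indicator on $\{r\le|f|\le b\}$ that agrees with $e$ where $|f|>r$, and the two
glue to an indicator on $X_r$.

In general, let $X'$ be the normalization of $X$. The pullback of $e$ extends to
an indicator $e'$ on $X'_r$. The space $Z=X'\times_XX'$ is strictly affinoid,
and the two pullbacks of $e'$ to $Z_r$ agree where $|f|>r$. By uniqueness they
are equal. Any two points of $X'$ with the same image in $X$ are the projections
of a point of $Z$, so $e'$ is constant on the fibres of $X'_r\to X_r$. This map
is a continuous surjection of compact spaces, hence a quotient map, and $e'$
descends to the required indicator.
\end{proof}

\begin{cor}\label{nojump}
The number $r$ is not a jump of $(X,f)$.
\end{cor}

\begin{proof}
Let $s>r$ be so close to $r$ that $(r,s)$ contains no jump. By
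Proposition~\ref{jumps}, an indicator on $X_s$ extends uniquely to $X_t$ for
each $t\in(r,s]$. It therefore extends uniquely to $\{|f|>r\}$, which is the
union of the open sets $\{|f|>t\}$, and then uniquely to $X_r$ by
Theorem~\ref{extend}. This says that the map of finite sets
$\pi_0(X_s)\to\pi_0(X_r)$ is bijective.
\end{proof}

\begin{rem}
Let $f$ and $g$ have no common zero on $X$, and choose $a\in|k^*|$ with $a<r$.
Apply Theorem~\ref{extend} to the function $g/f$ on the strictly affinoid domain
$\{|f|\ge a|g|\}$, at the level $1/r$. It shows that indicators extend uniquely
from $\{|f|<r|g|\}$ to $\{|f|\le r|g|\}$. In the present setting, this is the
comparison for which \cite{P14} appeals to Bosch's theorem and to graded
reductions.
\end{rem}

\section{Proof of the two theorems}\label{end}

We return to an arbitrary field $k$ and an arbitrary $k$-affinoid space
$X=\Ms(\As)$. We may assume that $X$ is nonempty, so that $|k^*|\subset R_X$. As
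in \cite{P08}, we conclude by extension of scalars and normalization. We let the
extension depend on the level under study, in order to cover the case
$R_X=\{1\}$.

\begin{lem}\label{field}
Let $r\in\R_+^*\setminus R_X$. There is a complete, algebraically closed,
nontrivially valued extension $L$ of $k$ such that $X\ho_kL$ is strictly
$L$-affinoid and $r\notin|L^*|$.
\end{lem}

\begin{proof}
Put $G=R_X$ if $R_X\ne\{1\}$. Otherwise let $G$ be a $\Q$-line in $\R_+^*$ that
does not contain $r$. In both cases $G$ is dense, contains $R_X$ and does not
contain $r$.

Choose an admissible epimorphism
$k\{\rho_1^{-1}T_1,\dots,\rho_n^{-1}T_n\}\to\As$, and let $t_i$ be the image of
$T_i$. If $\rho_i\notin G$, then $|t_i|_{\sup}<\rho_i$, and we replace $\rho_i$
by an element of $G$ lying strictly between these two numbers. The epimorphism
factors through a bounded map from the algebra of the smaller polydisc, and this
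map is again an admissible epimorphism. We may thus assume that all the $\rho_i$
lie in $G$.

Choose also $\rho_0\in G\setminus\{1\}$. Complete $k(T_0,\dots,T_n)$ for the
Gauss norm of radii $\rho_0,\dots,\rho_n$, and let $L$ be the completion of an
algebraic closure of this field. Then $|L^*|$ contains the $\rho_i$ and is
contained in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k^a$ be the completion of an algebraic closure of $k$. Let $Y$ be either
$X\ho_kk^a$ or its normalization. In the first case, $\pi_0(Y_\eps)$ is the set
of geometric connected components of $X_\eps$. In the second, by (C), it is the
set of geometric irreducible components. These identifications are compatible
with the inclusions between the $X_\eps$. The induced maps are
Galois-equivariant, because the inclusions are defined over $k$.

Let $r\in\R_+^*\setminus R_X$. Take $L$ as in Lemma~\ref{field} and embed $k^a$
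in it. The space $Y\ho_{k^a}L$ is finite over $X\ho_kL$, hence strictly
$L$-affinoid. By Corollary~\ref{nojump}, $r$ is not a jump of $(Y\ho_{k^a}L,f)$.
By (D), applied to the components of the $Y_\eps$, it is not a jump of $(Y,f)$
either.

So for both choices of $Y$ the jumps lie in $R_X$, and by
Proposition~\ref{jumps} they are finite in number. List them all as
$a_1<\dots<a_p$, and put $a_0=0$. The interval $[0,a_0]$ is a single point, and
the same proposition gives the required bijections on the other intervals.
\end{proof}

Theorem~\ref{irr} follows as in \cite{P08} and \cite{P14}. We need one more
classical fact, a consequence of the Riemann extension theorem: in a connected
normal affinoid space, the complement of a proper Zariski closed subset is
connected (\cite{Lu}; \cite{B90}, 3.3.14).

\begin{proof}[Proof of Theorem~\ref{irr}]
If some $\eps_j$ is zero, then $V_{\be}=X$. So we suppose that all the $\eps_j$
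are positive, and we discard the nilpotent $f_j$, which contribute nothing to
$V_{\be}$. The algebra of the normalization $X'$ of $X$ is a domain, so there is
a point $y\in X'$ at which no $f_j$ vanishes.

Suppose that each $\eps_j$ is smaller than $|f_j(y)|$ and than every jump of
$(X',f_j)$. By Proposition~\ref{jumps}, an indicator on
$W_j=\{x\in X':|f_j(x)|\ge\eps_j\}$ extends uniquely to $\{|f_j|\ge t\}$ for
each $t\in(0,\eps_j]$, and so to the connected set $\{x\in X':f_j(x)\ne0\}$.
Hence $W_j$ is connected. The $W_j$ all contain $y$, so their union is connected.
This union is the preimage of $V_{\be}$ in $X'$, and $V_{\be}$ is irreducible
by~(C).
\end{proof}

\end{document}
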